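\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\giant}{C_{\textnormal{giant}}}
\DeclareMathOperator{\Core}{Core}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Can a switching of linear size make a random $2$-core cospectral?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Cospectral graph, switching method, $2$-core, configuration model}
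\subjclass[2020]{05C50, 05C80, 15B52, 60B20}

\begin{abstract}
Van de Berg and Van Werde conjectured that the $2$-core of the giant component of $G(n,\lambda/n)$ is typically determined by its adjacency spectrum. They proved that a switching on a fixed number $m$ of vertices yields no cospectral mate when $\lambda=o(n^{1/(2m+2)})$. We prove this for switchings that act on up to a fraction $1-\varepsilon$ of the $2$-core, throughout the conjectured range $1+\varepsilon\le\lambda\le n/2$. Nothing is assumed about the entries of the orthogonal matrix.

For bounded $\lambda$, the proof combines reconstruction from distances with a unique continuation property, and it also applies to random regular graphs. For diverging $\lambda$, it studies eigenvectors over all finite fields at once.
\end{abstract}
\maketitle

\section{Introduction}
The eigenvalues of the adjacency matrix do not always identify a graph. Non-isomorphic graphs that share them are called \emph{cospectral mates}. Schwenk showed that almost every tree has such a mate \cite{Schwenk}, whereas Haemers' conjecture predicts that almost every graph has none \cite{vDH}.

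Van de Berg and Van Werde \cite{BW} recently studied the densities between these extremes through the giant component $\giant$ of $G(n,p)$ with $p=\lambda/n$. They found that pendant trees give the giant a cospectral mate when $\lambda$ is small. Deleting these trees leaves the $2$-core $\Core_2(\giant)$. They conjectured that this graph is determined by its spectrum with high probability, meaning with probability tending to one, whenever $1+\varepsilon\le\lambda\le n/2$. Their main theorem rules out mates that arise from an operation on a bounded number of vertices.

Here we rule out operations that involve nearly all vertices. Theorem~\ref{thm:main} shows that an orthogonal matrix which carries the $2$-core to a cospectral mate can fix only $o(n)$ vertices.

\subsection{Switchings of nearly full size fail}
We use the notion of switching from \cite{BW}. It builds on \cite{ABS} and includes the construction of Godsil and McKay \cite{GM}.

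\begin{definition}
A graph $H$ arises from $G$ by a \emph{switching of size $\le m$} if the vertices can be ordered so that $A_H=(Q\oplus I)^TA_G(Q\oplus I)$, where $Q$ is a real orthogonal $m\times m$ matrix other than a permutation.
\end{definition}

The main theorem of \cite{BW} gives the following conclusion for switchings of a fixed size $m$, under the additional assumption $\lambda=o(n^{1/(2m+2)})$.

\begin{theorem}\label{thm:main}
Fix $\varepsilon>0$ and let $1+\varepsilon\le\lambda\le n/2$. Write $\nu$ for the number of vertices of $\Core_2(\giant)$. Then, with high probability, every graph that arises from $\Core_2(\giant)$ by a switching of size $\le(1-\varepsilon)\nu$ is isomorphic to it.
\end{theorem}

The range of $\lambda$ is that of the conjecture, and the conjecture itself is the same statement with $\nu$ in place of $(1-\varepsilon)\nu$.

\subsection{What prevents a large switching?}
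Our answer depends on whether the average degree is bounded. The bounded case follows from a result on graphs with prescribed degrees, which also covers random $d$-regular graphs for every fixed $d\ge3$.

\begin{theorem}\label{thm:bounded}
Fix $K\ge1$ and $\delta>0$. Let $G$ be uniformly distributed on the simple graphs on $n$ vertices with a given degree sequence $(d_v)$ that satisfies
\begin{equation}\label{eq:degrees}
\min_v d_v\ge2,\qquad \sum_v e^{d_v}\le Kn,\qquad \#\{v:d_v\ge3\}\ge n/K.
\end{equation}
Then, with high probability, every graph that arises from $G$ by a switching of size $\le(1-\delta)n$ is isomorphic to $G$.
\end{theorem}

The proof starts from the fact that a switching preserves the number of walks of each length between the vertices that it fixes. It then has three steps. First, the distances between these vertices determine all but a small fraction of the edges. This is a local version of the classical recovery of a tree from its leaf distances; see \cite{Buneman}. Second, the effect of the remaining edges on walk counts either stays within a small set or reaches almost every vertex. The latter is impossible, so the switching can be replaced by one of small linear size. Third, such a switching requires a subgraph with too many cycles. The last step sharpens the deterministic argument in \cite[Section~3]{BW}.

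When the degree diverges, short cycles can be abundant. We then use only that the switched matrix has integer entries.

\begin{theorem}\label{thm:diverging}
Fix $\delta>0$, and suppose that $\lambda\to\infty$ and $\lambda\le n/2$. With high probability, the adjacency matrix $A_C$ of the $2$-core of $G(n,p)$ has the following property. If $Q$ is orthogonal, fixes at least $\delta n$ standard basis vectors, and $Q^TA_CQ$ has integer entries, then $Q$ is a signed permutation matrix.
\end{theorem}

We encode the failure of $Q$ to be integral in a $\Z[t]$-module and show that this module is zero. Controlling denominators through walks goes back to Wang and Xu \cite{WX}, and the language of $\Z[t]$-modules was developed for this purpose in \cite{VW,LVW,Xiang}. We also borrow two ideas from the theory of random integer matrices: counting maps into a fixed finite group, as in Wood \cite{Wood}, and using part of the matrix to reduce all primes to a short list, as in Nguyen and Wood \cite{NW}.

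\subsection{Related results and open questions}
Other known results restrict the entries of the orthogonal matrix instead of its size. For fixed $p$, Wang and Zhao \cite{WZ} excluded rational matrices with a fixed common denominator, and Zhao \cite{Zhao} excluded those whose entries have denominators $o((n/\ln n)^{1/10})$. Xiang \cite{Xiang} proved that $G(n,1/2)$ is typically determined by its generalized spectrum, which excludes all matrices that fix the all-ones vector. These results do not reach bounded average degree. Recovering a graph from walk counts on a subset is also a discrete form of Gel'fand's inverse problem, which was solved for the Laplacian in \cite{BILL} under structural assumptions on the graph and the subset.

We do not prove the conjecture of \cite{BW}, which contains Haemers' conjecture. Both of our arguments use a linear number of fixed vertices. It would be interesting to know whether a single fixed vertex suffices when $\lambda$ is constant.

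\subsection{Outline}
Section~\ref{sec:small} contains the deterministic step. Theorems~\ref{thm:bounded} and~\ref{thm:diverging} are proved in Sections~\ref{sec:bounded} and~\ref{sec:diverging}, and Section~\ref{sec:main} combines them.

\section{A switching needs cycles in proportion to its branching}\label{sec:small}
Let $G$ and $H$ be graphs on a common vertex set $V$. Call $Y\subseteq V$ \emph{pinned} if $A_H=Q^TA_GQ$ for an orthogonal $Q$ with $Qe_y=e_y$ for all $y\in Y$. After relabeling $H$, a switching of size $\le m$ has a pinned set of size $\#V-m$.

As in \cite{BW}, the \emph{neighborhood graph} $G_X$ consists of $X$, its neighbors, and the edges that meet $X$. The \emph{excess} $\ex(\Gamma)$ of a graph is its number of edges minus its number of vertices. A \emph{branch vertex} is a vertex whose degree in $G$ is at least $3$.

\begin{theorem}\label{thm:small}
Let $G$ have minimum degree at least $2$. Suppose that $H\not\cong G$ and that a set of size $\#V-m$ is pinned. Then there are a set $X$ with $\#X\le m$ and a component $\Gamma$ of $G_X$ such that $\ex(\Gamma)\ge1$ and $\Gamma$ contains at most $11\ex(\Gamma)$ branch vertices.
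\end{theorem}

A subgraph of positive excess is already found in \cite{BW}. The bound on the branch vertices is what allows $m$ to be linear in $n$.

\subsection{Pinned sets and walk counts}
The following fact is standard; compare \cite{JN}.

\begin{lemma}\label{lem:gram}
Let $A,A'$ be cospectral real symmetric $k\times k$ matrices, and let $B,B'$ be real $k\times l$ matrices. There is an orthogonal $Q$ with $Q^TAQ=A'$ and $Q^TB=B'$ if and only if $B^TA^jB=(B')^T(A')^jB'$ for all $j\ge0$.

In particular, if $G$ and $H$ are cospectral, then $Y$ is pinned if and only if $A_G^j$ and $A_H^j$ agree on $Y\times Y$ for all $j$.
\end{lemma}
\begin{proof}
Necessity is clear. Conversely, the columns of the matrices $(A')^jB'$ have the same inner products as the corresponding columns of the matrices $A^jB$. The correspondence therefore extends to an isometry between their spans, which intertwines $A'$ and $A$. The orthogonal complements are invariant and carry the same spectrum, so the isometry extends to all of $\R^k$ with this property.
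\end{proof}

\subsection{Proof of Theorem~\ref{thm:small}}
Choose the labeling of $H$ and the pinned set $Y$ so that $X=V\setminus Y$ is as small as possible. Then $1\le\#X\le m$. Let $A,A'$ be the $X\times X$ blocks of $A_G,A_H$, and let $B,B'$ be the $X\times Y$ blocks. We have $G[Y]=H[Y]$, and there is an orthogonal $Q$ with $Q^TAQ=A'$ and $Q^TB=B'$.

A \emph{cell} is a component of $G[X]$ or $H[X]$. A \emph{passage} is a walk of length at least two whose ends lie in $Y$ and whose other vertices lie in $X$. By Lemma~\ref{lem:gram}, the two graphs have equally many passages with any given ends and length. Minimality has two consequences.
\begin{enumerate}
\item[(a)] \emph{The graph $G_X$ has minimum degree at least $2$.} Suppose that $x$ is the only neighbor of $y\in Y$ in $X$. Then $Q^Te_x$ is a $0/1$ vector of norm one. After relabeling $H$, the set $Y\cup\{x\}$ is pinned.
\item[(b)] \emph{No isomorphism from a cell of $G$ to a cell of $H$ preserves the adjacencies to every vertex of $Y$.} Otherwise, relabel $H$ so that the two cells are the same set $P$. The spectrum and the passage counts are additive over cells. Lemma~\ref{lem:gram}, applied to the blocks indexed by $X\setminus P$, then shows that $Y\cup P$ is pinned.
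\end{enumerate}

Suppose first that $G_X$ is a disjoint union of cycles. This case is treated in \cite{BW}, and we give a short argument using (b). Corresponding columns of $B$ and $B'$ have equal norms, so $G_X$ and $H_X$ have the same vertices, and $Q\oplus I$ conjugates their adjacency matrices. Disjoint unions of cycles are determined by their spectrum \cite{vDH}, so $H_X\cong G_X$. If $G_X$ has no vertex in $Y$, this gives $H\cong G$. If a passage joins distinct vertices $y,y'$, then in both graphs the interior of a shortest such passage is a cell attached only at its ends, contrary to (b). In the remaining case, each cycle of $G_X$ or $H_X$ meets $Y$ at most once. The two cycles through a vertex $y\in Y$ have the same closed walk counts at $y$, and hence the same length. This again contradicts (b).

By (a), some component $\Gamma$ of $G_X$ therefore has excess $r\ge1$. At most $2r$ of its vertices have degree at least $3$ in $\Gamma$. These are joined by at most $3r$ paths, possibly closed, whose interior vertices have degree $2$ in $\Gamma$. An interior vertex that lies in $X$ is not a branch vertex. It thus suffices to show that each path has at most three interior vertices in $Y$.

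Suppose that $y_0,y_1,y_2,y_3$ are four successive such vertices. The segment $P$ strictly between $y_1$ and $y_2$ is a cell, and every passage from $y_1$ to $y_2$ in $G$ runs within it. The interior $P'$ of a shortest passage from $y_1$ to $y_2$ in $H$ is a path of the same length. The edges of $y_1P'y_2$ already supply as many passages of each length as there are in $G$. Any further edge from $P'$ to $X\cup\{y_1,y_2\}$ would create an additional passage, so there is none.

An edge from $P'$ to another vertex $y\in Y$ would give passages from $y$ to both $y_1$ and $y_2$. In $G$, this forces $y=y_0$ and $y=y_3$, which is impossible. Hence $P$ and $P'$ violate (b). \qed

\section{Bounded degrees allow no large switching --- Proof of Theorem~\ref{thm:bounded}}\label{sec:bounded}
We use the configuration model: attach $d_v$ half-edges to each vertex $v$ and match all $M=\sum_vd_v$ of them uniformly at random. Conditional on being simple, the resulting multigraph has the law of $G$. Since $\sum_v d_v^2=O(M)$, it is simple with probability bounded away from zero \cite{Janson}. Statements that hold with high probability therefore transfer to $G$.

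Write $\vol(S)=\sum_{v\in S}d_v$, and let $B_R(S)$ be the set of vertices within distance $R$ of $S$. From \eqref{eq:degrees} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:vol}
2n\le M\le Kn,\qquad \max_v d_v\le\ln(Kn),\qquad \vol(S)\le\sqrt{Kn\,\#S}.
\end{equation}
Iterating the last bound shows that, for fixed $R$, the ratio $\vol(B_R(S))/n$ is as small as we like once $\#S/n$ is small enough. We use this repeatedly. All constants in this section may depend on $K$, and we take $\delta<1$.

\subsection{Expansion and sparsity}
The first moment calculations below are of a standard type; see for instance \cite{Bollobas}. A \emph{unique neighbor} of $S$ is a vertex outside $S$ that is joined to $S$ by exactly one edge.

\begin{lemma}\label{lem:typical}
There are $c,\theta_0>0$ such that the following hold with high probability for every fixed $R$ and $0<\theta\le\theta_0$.
\begin{enumerate}
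\item The ball $B_R(v)$ induces a tree for all but $o(n)$ vertices $v$.
\item If $\theta n\le\#S\le(1-\theta)n$, then at least $\theta^2n$ edges leave $S$.
\item Every subgraph with $k\le cn$ branch vertices has excess at most $k/12$.
\item If $\theta n\le\#S\le\theta_0n$ and $G[S]$ has at most $\theta^2n/20$ components, then $S$ has at least $\theta^2n/20$ unique neighbors.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The expected number of cycles of a fixed length $\ell$ is at most $(\sum_v d_v^2)^\ell/(M-2\ell)^\ell=O(1)$. Apply \eqref{eq:vol} to the vertices on cycles of length at most $2R+1$.

(2) Let $\vol(S)=xM$. We may fix the matching and regard the half-edges of $S$ as a random subset. The probability that exactly $j$ edges leave $S$ is then either zero or
\[
2^j\binom{M/2}{j}\binom{M/2-j}{(xM-j)/2}\Big/\binom{M}{xM}
\le(M+1)\,2^j\binom{M/2}{j}x^{xM/2}(1-x)^{(1-x)M/2}.
\]
Here $\min(x,1-x)\ge2\theta/K$. The sum of $x^{xM/2}(1-x)^{(1-x)M/2}$ over all sets of volume $xM$ is at most
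\[
\prod_v\bigl(x^{d_v/2}+(1-x)^{d_v/2}\bigr)\le\bigl(x^{3/2}+(1-x)^{3/2}\bigr)^{n/K}\le e^{-\theta n/(2K^2)}.
\]
Thus (2) fails with probability at most $(M+1)^2(eK/\theta^2)^{\theta^2n}e^{-\theta n/(2K^2)}$. This tends to zero if $\theta_0$ is small.

(3) Suppress the vertices of degree two and discard cycle components. By symmetry, this gives a configuration model on the branch vertices, with $M'\ge3n/K$ half-edges. A counterexample yields a set $T$ of $k$ vertices, $1\le k\le cn$, that spans at least $j=\lfloor13k/12\rfloor+1\le3k$ edges there. For small $c$, the probability of this for a given $T$ is at most
\[
\frac{\vol(T)^{2j}}{2^jj!}\Bigl(\frac2{M'}\Bigr)^j\le e^{\vol(T)}\Bigl(\frac{2j}{M'}\Bigr)^j\le e^{\vol(T)}\Bigl(\frac{2Kk}{n}\Bigr)^{13k/12}.
\]
Since $\sum_{\#T=k}e^{\vol(T)}\le(eKn/k)^k$, the total probability is at most $\sum_{1\le k\le cn}\bigl(O(1)(k/n)^{1/12}\bigr)^k$. This is $o(1)$ for small $c$.

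(4) Suppose that $S$ is a counterexample with $b$ outgoing edges and $u$ unique neighbors. By (2), both $u$ and the number of components of $G[S]$ are at most $b/20$. The number of neighbors outside $S$ is at most $(b+u)/2\le21b/40$. Hence $r=\ex(G_S)\ge17b/40$. Summing the degrees in $G_S$ gives $\sum_{v\in S}(d_v-2)\le2r+u$. The number of branch vertices in $G_S$ is therefore at most $2r+u+21b/40<4r$. It is also at most $cn$ if $\theta_0$ is small, which contradicts (3).
\end{proof}

\subsection{Distances determine most edges}
\begin{lemma}\label{lem:rough}
Fix $\delta,\eta>0$. With high probability, the following holds for every graph $H$ with a pinned set $Y$ of size at least $\delta n$. One can relabel $H$ so that $A_H-A_G$ is supported on $D\times D$ for a set $D$ with $\#D\le\eta n$, and so that $Y\setminus D$ is pinned.
\end{lemma}
\begin{proof}
Let $\theta\le\min(\delta,\theta_0)$ be small. In this proof, \emph{few} means at most $\gamma n$, where $\gamma$ depends only on $\theta$ and $K$ and tends to zero with $\theta$.

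We first cover most edges by short geodesics between vertices of $Y$. Take a breadth-first search forest of $G$ rooted at $Y$, and let $\ell_j$ be its number of vertices at depth $j$. The sets of edges leaving the balls $B_j(Y)$ are disjoint. By Lemma~\ref{lem:typical}(2), fewer than $\theta n$ vertices lie outside $B_{R_0}(Y)$, where $R_0=\lceil K/\theta^2\rceil$. Choose $R_1$ with $\theta\sum_{R_0<j\le R_1}1/j>1$. Since $\sum_j\ell_j\le n$, some $j$ in this range satisfies $j\ell_j\le\theta n$. Put $R=2R_1$.

Call a vertex $v$ \emph{bad} if it lies outside $B_{j-1}(Y)$, has a descendant at depth $j$, or has a ball $B_{4R}(v)$ that does not induce a tree. At most $3\theta n$ vertices are bad. Call an edge \emph{good} if neither endpoint is bad. All but few edges are good.

Every good edge lies on a non-backtracking walk of length at most $R$ with both ends in $Y$. For an edge outside the forest, continue from both endpoints to their roots. For a forest edge, continue upward to the root and downward to a leaf. The leaf has depth less than $j$ and degree at least two in $G$. We can therefore leave it along an edge outside the forest and then continue to a root. By the condition on $B_{4R}(v)$, these walks are geodesics.

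The graphs $G$ and $H$ have equally many edges, and Lemma~\ref{lem:gram} shows that they induce the same distances on $Y$. Say that a vertex $a$ of $H$ \emph{represents} a vertex $u$ of $G$ if $u$ lies on a geodesic of length at most $R$ between some $y_1,y_2\in Y$, possibly equal, and
\[
\dist_H(a,y_i)=\dist_G(u,y_i)\qquad(i=1,2).
\]
Let $V_0$ be the set of endpoints of good edges. It contains all but few vertices. Each $u\in V_0$ has a representative, found on the corresponding geodesic of $H$.

Suppose that $a$ represents $u\in V_0$ through $y_1,y_2$ and $u'\in V_0$ through $y_3,y_4$. Put $r_i=\dist_H(a,y_i)$. The triangle inequality in $H$ gives $\dist_G(y_i,y_l)\le r_i+r_l$, so the four balls $B_{r_i}(y_i)$ of $G$ intersect pairwise. They are subtrees of the tree $B_{4R}(u)$. By the Helly property of subtrees, they have a common vertex. The first two balls meet only in $u$, and the last two meet only in $u'$. Hence $u=u'$.

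Thus the vertices of $V_0$ have disjoint nonempty sets of representatives. As $H$ has $n$ vertices, at most $n-\#V_0$ of these sets have more than one element. Let $V_1\subseteq V_0$ consist of the vertices with exactly one representative, and relabel $H$ so that each $u\in V_1$ is represented by $u$. Vertices of $Y\cap V_1$ keep their labels, since they represent themselves.

The endpoints of a good edge have representatives that are consecutive on a geodesic of $H$. Every good edge within $V_1$ is therefore an edge of $H$. This accounts for all but few edges of $G$, and hence also of $H$. Let $D$ consist of $V\setminus V_1$ and the endpoints of the edges in which the graphs differ, and take $\theta$ small enough.
\end{proof}

\subsection{A spreading signal reaches almost every vertex}
Write $A=A_G$. A \emph{$D$-signal} is a sequence $(f_t)_{t\ge0}$ in $\R^V$ such that $f_0=0$ and $f_{t+1}=Af_t$ outside $D$. Its \emph{range} is $\bigcup_t\supp f_t$.

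\begin{proposition}\label{prop:signal}
For every $\delta>0$ there is $\eta>0$ such that the following holds with high probability. Whenever $\#D\le\eta n$, the range of every $D$-signal has at most $\delta n$ or at least $(1-\delta)n$ vertices.
\end{proposition}

The difficulty is that the values on $D$ may be chosen, depending on the graph, to create cancellations. We first rule out cancellation for all vectors in a given subspace of small dimension. We use the Kolmogorov--Rogozin inequality \cite{Rogozin}: independent real random variables $\xi_i$ satisfy, with an absolute constant $C_0$,
\begin{equation}\label{eq:KR}
\sup_x\bP\Bigl(\sum_i\xi_i=x\Bigr)\le C_0\Bigl(\sum_i\bigl(1-\sup_x\bP(\xi_i=x)\bigr)\Bigr)^{-1/2}.
\end{equation}

\begin{lemma}\label{lem:test}
For every $\delta>0$ there is $\sigma>0$ such that, for every $\kappa>0$, there are $R$ and $\beta>0$ with the following property for large $n$.

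Condition on a partial matching, and call the unmatched half-edges free. Let $W\subseteq\R^V$ be a subspace with $\dim W\le\beta n/2$. Suppose that a set $U$ with $\vol(U)\le\sigma n/4$ contains the endpoints of all revealed edges and the supports of all vectors in $W$. Call $h\in W$ \emph{rich} if at least $\kappa n$ free half-edges are attached to $\supp h$. Then the probability that $A^Rh$ has at least $\delta n$ zeros for some rich $h$ is at most $e^{-\beta n}$.
\end{lemma}
\begin{proof}
Put $\rho=(\delta/12)^2$ and $\sigma=\rho/(8K^2)$, and let $L$ be large in terms of $\kappa$ and $\rho$. Consider a Galton--Watson process in which an individual has no children with probability $\sigma$, two with probability $K^{-2}$, and one otherwise. It dies out with probability $\sigma K^2$ and otherwise tends to infinity. Choose $R\ge2$ so that generation $R-1$ has fewer than $L$ members with probability at most $\rho/4$.

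Call $v$ \emph{tame} if all degrees in $B_R(v)$ are at most $\Delta$. By \eqref{eq:degrees} and \eqref{eq:vol}, a large constant $\Delta$ makes all but $\delta n/2$ vertices tame. Choose $\beta$ so that the $R$-balls around any $b=\lceil\beta n\rceil$ tame vertices have total volume at most $\min(\kappa/2,\sigma/4)n$.

Sample independent uniform vertices $v_1,\dots,v_b$. At step $i$, reveal the edges that meet $B_{R-1}(v_i)$ in breadth-first order. This determines whether $v_i$ is tame, and it determines
\[
W_i=\{h\in W:(A^Rh)(v_j)=0\text{ for all }j\le i\}.
\]
Richness always refers to the initial partial matching. Call step $i$ \emph{idle} if $v_1,\dots,v_{i-1}$ are tame, $W_{i-1}$ contains a rich vector, and $W_i=W_{i-1}$. We claim that a step is idle with probability at most $\rho$, given the past.

Assume that the first two conditions hold, and fix a rich $h\in W_{i-1}$. Call a vertex \emph{fresh} if it lies outside $U$ and the earlier balls $B_R(v_j)$. The other vertices have volume at most $\sigma n/2$, so $v_i$ is fresh with probability at least $1-\sigma$. By \eqref{eq:vol}, the step involves only $(\ln n)^{O(1)}$ half-edges. With probability $1-o(1)$, no newly revealed edge leads to a vertex already met in this step.

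Each newly revealed edge leads to a new fresh vertex with probability at least $1-\sigma$, and to a new fresh branch vertex with probability at least $K^{-2}$. Pause once all edges meeting $B_{R-2}(v_i)$ are known. By comparison with the Galton--Watson process, there are then at least $L$ free half-edges at distance $R-1$, except with probability $3\rho/8+o(1)$.

At that moment the coefficients in
\[
(A^Rh)(v_i)=\sum_u(A^{R-1})_{v_iu}\,(Ah)(u)
\]
are known. Each free half-edge at distance $R-1$ contributes a positive multiple of the value of $h$ at its partner, and all other contributions are known. Up to an error $o(1)$ in total variation, the partners are independent uniform free half-edges. The value of $h$ at such a half-edge is zero with probability at least $1/2$ and nonzero with probability at least $\kappa/(3K)$. For large $L$, inequality \eqref{eq:KR} bounds the probability that the sum vanishes by $\rho/2+o(1)$. This proves the claim.

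If all $v_i$ are tame zeros of $A^Rh$ for one rich $h$, then at least $b-\dim W\ge b/2$ steps are idle. This has probability at most $2^b\rho^{b/2}=(\delta/6)^b$. On the event in the lemma, it has conditional probability at least $(\delta/2)^b$. That event therefore has probability at most $3^{-b}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:signal}]
Take $\sigma$ from Lemma~\ref{lem:test}, applied with $\delta/2$. Choose $\theta_1\le\min(\delta,\theta_0)$ so that $\vol(B_1(S))\le\min(\sigma/4,\theta_0)n$ whenever $\#S\le\theta_1n$. Put $\kappa=\theta_1^2/40$ and take the corresponding $R$ and $\beta$. Let $\theta<\theta_1$ be small in terms of these constants, and let $\eta$ be small in terms of $\theta$ and $R$.

\emph{Step 1: the signal grows quickly.} Assume that Lemma~\ref{lem:typical}(4) holds for $\theta$ and $\theta_1$, and let $(f_t)$ violate the proposition. Put $S_t=D\cup\bigcup_{j\le t}\supp f_j$. A vertex outside $D$ can become nonzero only after one of its neighbors. Hence $S_{t+1}\subseteq B_1(S_t)$, and every component of $G[S_t]$ meets $D$.

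Let $w$ be a unique neighbor of $S_t$ whose neighbor $u\in S_t$ is not in $D$. If $j\le t$ is the first time with $f_j(u)\ne0$, then $f_{j+1}(w)=f_j(u)\ne0$. Since $w\notin S_t$, we must have $j=t$. Thus
\begin{equation}\label{eq:front}
u\notin S_{t-1},\qquad f_t(u)\ne0,\qquad w\in S_{t+1}.
\end{equation}
Let $t_0$ be the last time with $\#S_t\le\theta n$, and let $t_1$ be the first time with $\#S_t>\theta_1n$. Then $\#S_{t_1}\le\theta_0n$. We may assume that $\vol(D)\le\theta^2n/40$. Lemma~\ref{lem:typical}(4) and \eqref{eq:front} give $\#S_{t+1}\ge\#S_t+\theta^2n/40$ for $t_0<t<t_1$. Consequently $1\le t_1-t_0\le\theta^{-3}$.

Put $h=f_{t_1}$. The same argument with $\theta_1$ shows that at least $\kappa n$ edges meet $\supp h$ and avoid $S_{t_1-1}$. Moreover, $A^Rh=f_{t_1+R}$ outside $B_R(D)$, so $A^Rh$ has at least $\delta n/2$ zeros.

\emph{Step 2: few explorations cover all signals.} Fix a tuple $(D,S,r,\Pi)$ with $D\subseteq S\subseteq V$ and
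\[
\#D\le\eta n,\quad \#S\le\theta n,\quad 1\le r\le\theta^{-3},\quad \Pi\subseteq V\times\{1,\dots,r\},\quad \#\Pi\le2\theta n.
\]
There are $\exp(O(\theta\ln(1/\theta))n)$ such tuples. Let $\Xi_0=\R^S\times(\R^D)^r$, which has dimension at most $2\theta n$. An element $\xi\in\Xi_0$ specifies a vector $g_0^\xi$ supported on $S$, and the values on $D$ of vectors $g_1^\xi,\dots,g_r^\xi$. Define their other values by $g_j^\xi=Ag_{j-1}^\xi$ outside $D$. Set $U_0=S$ and
\[
\Xi_j=\{\xi\in\Xi_{j-1}:g_j^\xi(v)=0\text{ whenever }(v,j)\in\Pi\},\qquad
U_j=U_{j-1}\cup\bigcup_{\xi\in\Xi_j}\supp g_j^\xi.
\]
By induction, the edges meeting $U_{j-1}$ determine the linear map $\xi\mapsto g_j^\xi$ on $\Xi_{j-1}$, and hence determine $\Xi_j$ and $U_j$. We may therefore reveal the edges meeting $U_0,\dots,U_{r-1}$ in turn. This determines $W=\{g_r^\xi:\xi\in\Xi_r\}$ and leaves the rest of the matching uniform.

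If $\#U_{r-1}\le\theta_1n$, then Lemma~\ref{lem:test} applies with $U=B_1(U_{r-1})$. For small $\theta$, we can take a union bound over the tuples. With high probability, no exploration with $\#U_{r-1}\le\theta_1n$ yields a rich $h\in W$ such that $A^Rh$ has at least $\delta n/2$ zeros.

However, the signal in Step 1 gives such an exploration. Take $S=S_{t_0}$ and $r=t_1-t_0$, so that $g_j^{\xi}=f_{t_0+j}$ for a suitable $\xi$. Go through the pairs $(v,j)$ with $f_{t_0+j}(v)=0$ in order of increasing $j$. Add $(v,j)$ to $\Pi$ unless the corresponding linear equation on $\Xi_0$ follows from those already added. Then $\#\Pi\le\dim\Xi_0$ and $U_j=S_{t_0+j}$ for all $j\le r$. The vector $f_{t_1}$ belongs to $W$ and is rich by Step 1, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:bounded}}
Decrease $\delta$ so that $\#B_1(X)\le cn$ whenever $\#X\le\delta n$. Take $\eta<\delta/2$ from Proposition~\ref{prop:signal}, applied with $\delta/2$. Suppose that $H\not\cong G$ has a pinned set of size at least $\delta n$. By Lemma~\ref{lem:rough}, we may assume that $A_H-A_G$ is supported on $D\times D$ with $\#D\le\eta n$, and that a set $Y$ with $\#Y>\delta n/2$ is pinned.

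The $D$-signals that vanish on $Y$ form a vector space. Let $Z$ be the union of their ranges. A generic combination of finitely many of them has range $Z$, so Proposition~\ref{prop:signal} gives $\#Z\le\delta n/2$.

For $v\in V$, put $f_t^v=(A_H^t-A_G^t)e_v$. This is a $D$-signal, because
\[
f_{t+1}^v=A_Gf_t^v+(A_H-A_G)A_H^te_v.
\]
For $y\in Y$, the signal $f^y$ vanishes on $Y$, so its range lies in $Z$. For $v\notin Z$, symmetry now gives $f_t^v(y)=f_t^y(v)=0$ for all $y\in Y$. Hence the range of $f^v$ also lies in $Z$. By Lemma~\ref{lem:gram}, the set $V\setminus Z$ is pinned. Theorem~\ref{thm:small} then provides a subgraph that contradicts Lemma~\ref{lem:typical}(3). \qed

\section{Diverging degrees force integrality --- Proof of Theorem~\ref{thm:diverging}}\label{sec:diverging}
In this section $\lambda\to\infty$, $p\le1/2$ and $\delta<1$. Let $A$ be the adjacency matrix of $G=G(n,p)$ on $[n]=\{1,\dots,n\}$, and write $A_S$ for its principal submatrix on $S$. Let $C$ be the vertex set of the $2$-core.

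An \emph{eigenvector} with values in a $\Z[t]$-module $N$ is a function $f:[n]\to N$ that vanishes outside $C$ and satisfies $(Af)(v)=tf(v)$ for $v\in C$. If $N$ is a field on which $t$ acts as a scalar $\mu$, this is the usual notion for $A_C$. For a function $f$ from $[n]$ to an abelian group, put
\[
\rho(f)=\bP\Bigl(\sum_v b_vf(v)=0\Bigr),
\]
where the $b_v$ are independent Bernoulli variables with parameter $p$.

\subsection{Very small supports do not occur}
\begin{lemma}\label{lem:support}
With high probability, $\#C\ge n-n/\lambda^2$ and every nonzero eigenvector has more than $1/(4p)$ vertices in its support.
\end{lemma}
\begin{proof}
The $2$-core is obtained by repeatedly deleting a vertex of degree at most one. If $s=\lceil n/\lambda^2\rceil$ vertices are deleted, the first $s$ of them meet at most $s$ edges. By Chernoff's bound, such a set exists with probability at most $(e\lambda^2)^se^{-s\lambda/16}=o(1)$.

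Suppose that a nonzero eigenvector has support $S_0$ of size at most $1/(4p)$. No vertex of $C\setminus S_0$ has exactly one neighbor in $S_0$. The neighborhood graph of $S_0$ in the $2$-core therefore has minimum degree at least two. Let $S$ be the union of $S_0$ and the pendant trees attached to it. Then $s=\#S\le1/(2p)$ and $\ex(G_S)\ge0$. If $d_w$ counts the neighbors in $S$ of a vertex $w\notin S$, it follows that
\[
d_w\ne1\text{ for all }w\notin S,\qquad \#E(G[S])+\sum_{w\notin S}\max(d_w-1,0)\ge s.
\]
Put $x=1/(2ps)\ge1$. By Markov's inequality, a given $S$ has these properties with probability at most
\[
x^{-s}(1+px)^{s^2/2}\Bigl((1-p)^s+\sum_{j\ge2}\frac{(ps)^jx^{j-1}}{j!}\Bigr)^{n-s}\le(2ps)^se^{s/4}e^{-0.4ps(n-s)}.
\]
Multiplication by $\binom ns$ gives at most $(9\lambda e^{-0.4\lambda})^s$, whose sum over $s\ge1$ tends to zero.
\end{proof}

\subsection{Treating all fields at once}
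The next lemma replaces a union bound over fields and eigenvalues.

\begin{lemma}\label{lem:ideals}
Let $2\le k\le n^2$ and $0<\rho\le1$. Let $g_1,\dots,g_k\in\Z[t]$ be independent random polynomials of degree at most $n$, with coefficients at most $n^{2n}$ in absolute value. The probability that they lie in a common prime ideal $\fp$ satisfying $\max_i\bP(g_i\in\fp)\le\rho$ is at most $n^{O(1)}\rho^{k-2}$.
\end{lemma}
\begin{proof}
For $i\ne j$, form a list of prime ideals from $g_i$ and $g_j$. It contains the zero ideal. If $g_i\ne0$, it also contains $(\pi)$ for every irreducible factor $\pi$ of $g_i$ in $\Z[t]$, and all prime ideals containing $\pi$ and $g_j$ whenever $\pi\nmid g_j$.

The list has length $n^{O(1)}$. Indeed, there are $n^{O(1)}$ factors $\pi$. If $\pi$ is a prime number that does not divide $g_j$, then $g_j$ has at most $n$ irreducible factors modulo $\pi$. If $\pi$ is nonconstant and $\pi\nmid g_j$, then $(\pi,g_j)$ contains a nonzero integer of size $\exp(n^{O(1)})$, namely the resultant. This integer has $n^{O(1)}$ prime divisors. Modulo each of them, $\pi$ is nonzero and has at most $n$ irreducible factors.

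Suppose that $\fp$ contains all $g_l$. Then some listed ideal $\fp'\subseteq\fp$ also contains them all. If they all vanish, take $\fp'=0$. Otherwise, choose an irreducible factor $\pi\in\fp$ of a nonzero $g_i$. Take $\fp'=(\pi)$ if $\pi$ divides every $g_l$, and $\fp'=\fp$ if not. In each case $\bP(g_l\in\fp')\le\rho$ for all $l$. Condition on $g_i,g_j$, and take a union bound over the lists.
\end{proof}

\begin{lemma}\label{lem:corank}
Fix $\eta>0$. With high probability, $A_S-\mu I$ has corank at most $\eta n$ for every $S\subseteq[n]$, every field $\F$ and every $\mu\in\F$.
\end{lemma}
\begin{proof}
A symmetric matrix has a nonsingular principal submatrix whose order is its rank. A counterexample therefore gives $T\subseteq S$ with $\#(S\setminus T)>\eta n$ such that $\det(A_T-tI)$ does not vanish at $\mu$, while all the minors
\[
g_{uv}=\det\bigl((A-tI)_{T\cup\{u\},\,T\cup\{v\}}\bigr),\qquad u,v\in S\setminus T,\quad u<v,
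\]
do. Fix $S,T$ and condition on the edges that meet $T$. The $g_{uv}$ are then independent, and changing $A_{uv}$ changes $g_{uv}$ by $\pm\det(A_T-tI)$. Apply Lemma~\ref{lem:ideals} with $\rho=1-p$, the prime ideal being the kernel of evaluation at $\mu$. The failure probability is at most $3^nn^{O(1)}e^{-\eta^2\lambda n/3}=o(1)$.
\end{proof}

Call a nonzero eigenvector over a field \emph{minimal} if its support is inclusion-minimal among the nonzero eigenvectors with the same field and eigenvalue.

\begin{lemma}\label{lem:fields}
There is an absolute constant $c_0>0$ such that, with high probability, every minimal eigenvector $f$ over every field has the following properties.
\begin{enumerate}
\item Its support has more than $c_0n$ vertices.
\item If it has at least $\delta n$ zeros, then $\rho(f)>\rho_0$, where $\rho_0=(\delta/e^2)^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\eta>0$ be small, and assume the conclusions of Lemmas~\ref{lem:support} and~\ref{lem:corank}. Let $f$ have eigenvalue $\mu$ and support $S$ of size $s$. By minimality, $(A-\mu I)_{C,S}$ has rank $s-1$. By Lemma~\ref{lem:corank}, it has a row basis consisting of all but at most $\eta n$ rows from $S$, together with a set $J$ of at most $\eta n$ rows from $C\setminus S$. The signed maximal minors of the same rows of $(A-tI)_{C,S}$ form a vector $F\in\Z[t]^S$, and $F(\mu)$ is a nonzero multiple of $f|_S$.

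Fix possible values of $S$, of $C$, and of the set of basis rows. Condition on the edges within $S$ and between $J$ and $S$, which determine $F$. The polynomials
\[
g_y=\sum_{v\in S}A_{yv}F_v,\qquad y\in C\setminus(S\cup J),
\]
are independent. They must all vanish at $\mu$, and for a given $\mu$ each does so with probability $\rho(F(\mu))$. By Lemma~\ref{lem:ideals}, for $n-s\ge3\eta n$, the probability that such an $f$ exists with support size $s$ and $\rho(f)\le\rho$ is at most
\begin{equation}\label{eq:union}
n^{O(1)}(e/\eta)^{3\eta n}\binom ns\rho^{\,n-s-3\eta n}.
\end{equation}

For (1), choose $\lceil1/(4p)\rceil$ vertices in $S$. Among them, no $b_v$ equals one with probability at least $1/4$, and exactly one does with probability at least $3/16$. These events give different sums, so $\rho(f)\le13/16$. With $\rho=13/16$, the sum of \eqref{eq:union} over $s\le c_0n$ tends to zero for small $c_0$ and $\eta$.

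For (2), let $k=n-s\ge\delta n$ and $\eta\le\delta/6$. Then $\binom nk\rho_0^{k-3\eta n}\le(e/\delta)^k\rho_0^{k/2}=e^{-k}$. The sum of \eqref{eq:union} over these $s$ again tends to zero for small $\eta$.
\end{proof}

\subsection{Concentration gives a small submodule}
Call a value of $f$ \emph{popular} if it is taken at least $n/\sqrt\lambda$ times.

\begin{lemma}\label{lem:inverse}
There is $k=k(\rho_0)$ such that the following holds for large $n$. If $f$ takes values in an abelian group and $\rho(f)>\rho_0$, then all but $2kn/\sqrt\lambda$ vertices have a popular value, and the popular values generate a group of order at most $k^k$.
\end{lemma}
\begin{proof}
Choose $k$ with $2^{-\log_3k}\le\rho_0/2$. Suppose that there are $k$ popular values, or that more than $2kn/\sqrt\lambda$ vertices have unpopular values. Grouping level sets gives $k$ sets of at least $n/\sqrt\lambda$ vertices each, no two of which share a value.

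Write $b_v=b_v'b_v''$ with independent Bernoulli variables of parameters $2p$ and $1/2$. With probability $1-o(1)$, each of the $k$ sets contains a vertex with $b_v'=1$. From the resulting $k$ distinct values, choose a maximal family whose subset sums are distinct. Each of the $k$ values is a combination of this family with coefficients in $\{-1,0,1\}$, so the family has at least $\log_3k$ members. Using the corresponding $b_v''$ gives $\rho(f)\le\rho_0/2+o(1)$, a contradiction.

Finally, let $a$ be popular. The sum of the $b_v$ over $f^{-1}(a)$ is binomial with diverging variance. By unimodality, it lies in any given residue class modulo $r$ with probability at most $1/r+o(1)$, uniformly in $r$. If $a$ had order greater than $k$, possibly infinite, then $\rho(f)\le1/k+o(1)<\rho_0$. Hence there are fewer than $k$ popular values, each of order at most $k$.
\end{proof}

\begin{lemma}\label{lem:finite}
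Fix finite abelian groups $N'\subseteq N$ and a homomorphism $\tau:N'\to N$. With high probability, the following holds for all $f:[n]\to N$ and all $E\subseteq[n]$ with $\#E\le n/\lambda^{1/4}$. Suppose that
\begin{equation}\label{eq:approx}
f(v)\in N'\quad\text{and}\quad(Af)(v)=\tau f(v)\qquad\text{for all }v\notin E,
\end{equation}
and that $N'$ is generated by values that are each taken at least $n/\sqrt\lambda$ times outside $E$. Then $\tau N'\subseteq N'$, and $f$ has at most $(1/\#N'+\delta/2)n$ zeros.
\end{lemma}
\begin{proof}
There are $e^{o(n)}$ choices for $E$ and $f|_E$. Fix them, condition on the edges that meet $E$, and put $q=\#N'$.

Fix a candidate $f$. Let $T\subseteq[n]\setminus E$ consist of $\lceil n/\sqrt\lambda\rceil$ vertices for each of the generating values, so that $\#T=o(n)$. Condition further on all edges except those between $T$ and $[n]\setminus(E\cup T)$. The sums $(Af)(v)$ with $v\notin E\cup T$ are then independent. Each is asymptotically uniform on a coset of $N'$, because a binomial variable with diverging variance equidistributes modulo any fixed integer. Thus $f$ satisfies \eqref{eq:approx} with probability at most $q^{-n}e^{o(n)}$.

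It remains to count the candidates that violate the conclusion. By \eqref{eq:approx}, the coset $\tau f(v)+N'$ is determined by $f|_E$ and the edges from $v$ to $E$. If $\tau N'\not\subseteq N'$, this leaves at most $q/2$ choices for each $f(v)$ with $v\notin E$. By Hoeffding's inequality, at most $q^ne^{-\delta^2n/4}$ candidates have too many zeros. The union bound tends to zero in both cases.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:diverging}}
Take $k$ from Lemma~\ref{lem:inverse} and put $L=\max(k^k,2/\delta)$. Assume the conclusions of Lemmas~\ref{lem:support} and~\ref{lem:fields}, and that of Lemma~\ref{lem:finite} for the finitely many triples $(N,N',\tau)$ with $\#N\le L^2$. Given $Q$, define
\[
\Lambda=\{u\in\Z^C:Q^Tu\in\Z^C\},\qquad\cM=\Z^C/\Lambda.
\]
Since $Q^TA_CQ$ is integral, $\Lambda$ is invariant under $A_C$. Hence $\cM$ is a $\Z[t]$-module with $t$ acting as $A_C$. In every quotient of $\cM$, the images of the $e_v$ generate the quotient and form an eigenvector with at least $\delta n$ zeros.

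\emph{Step 1: every simple quotient has at most $L$ elements.} A simple quotient is a finite field $\F=\Z[t]/\mathfrak m$. It carries a minimal eigenvector $f$ with at least $\delta n$ zeros. By Lemmas~\ref{lem:fields} and~\ref{lem:inverse}, the popular values of $f$ generate a nonzero additive group $N'$ of order at most $L$. The set $E=([n]\setminus C)\cup\{v:f(v)\notin N'\}$ has size $O(n/\sqrt\lambda)$.

Compose $f$ with a projection from $\F$ onto $N=N'+tN'$ that is linear over the prime field. The result satisfies the hypotheses of Lemma~\ref{lem:finite}, with $\tau$ being multiplication by $t$. Hence $tN'\subseteq N'$. Since $\F$ is simple, $\F=N'$.

\emph{Step 2: $\#\cM\le L$.} If $\cM$ were infinite, then $\cM/q\cM$ would be nonzero for a prime $q>L$, contrary to Step 1. So $\cM$ is finite. By Nakayama's lemma, each of its composition factors also occurs as a quotient, and thus has at most $L$ elements. If $\#\cM>L$, a composition series therefore gives a quotient $N$ with $L<\#N\le L^2$.

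Let $f$ be the eigenvector in $N$, and let $N'$ be generated by its popular values. Lemma~\ref{lem:finite} applies with $E$ defined as above. It shows that $N'$ is a submodule and that $\#N'\le2/\delta\le L$. A simple quotient of $N/N'$ then carries a nonzero eigenvector supported on $E$. This contradicts Lemma~\ref{lem:fields}(1).

\emph{Step 3: $\cM=0$.} The matrix $(\#\cM)Q$ is integral, so each unit vector $Q^Te_v$ has at most $L^2$ nonzero entries. If $e_v\notin\Lambda$, none of these entries is an integer. Vertices with the same nonzero image in $\cM$ therefore give orthonormal vectors with the same support, and there are at most $L^2$ such vertices. Thus at most $L^3$ vertices have a nonzero image. By Lemma~\ref{lem:fields}(1), $\cM$ has no simple quotient.

Hence $\cM=0$. The orthogonal matrix $Q$ is then integral, and so it is a signed permutation matrix. \qed

\section{The two regimes cover the whole range --- Proof of Theorem~\ref{thm:main}}\label{sec:main}
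There is $a=a(\varepsilon)>0$ such that, with high probability, $\Core_2(\giant)$ has at least $an$ vertices and excess at least $an$. For $\lambda=1+\varepsilon$ this is classical, see \cite{PW}, and for larger $\lambda$ it follows by monotonicity.

The graph $\Core_2(\giant)$ is a component of the $2$-core $G'$ of $G(n,p)$. A non-isomorphic switching of this component extends, by the identity, to a non-isomorphic switching of $G'$. It therefore suffices to show that, with high probability, every $H$ with a pinned set of size at least $\varepsilon an$ relative to $G'$ is isomorphic to $G'$. By passing to subsequences, we may assume that $\lambda$ is bounded or tends to infinity.

If $\lambda\to\infty$, Theorem~\ref{thm:diverging} shows that the orthogonal matrix is a signed permutation. Both adjacency matrices are nonnegative, so dropping the signs gives an isomorphism.

Suppose that $\lambda$ is bounded. Given its vertex set and degrees, $G'$ is uniformly distributed. Indeed, replacing it by another graph with the same vertices and degrees preserves the probability of the whole graph and makes the replacement its $2$-core. The sum $\sum_ve^{\deg(v)}$ in $G(n,p)$ has mean and variance $O(n)$, so it is $O(n)$ with high probability. The degrees $d_v$ of $G'$ obey the same bound, and they satisfy $\sum_v(d_v-2)\ge2an$. By the Cauchy--Schwarz inequality, $G'$ has linearly many branch vertices.

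Thus \eqref{eq:degrees} holds for $G'$ with high probability, with a suitable constant $K$ and with $\#V(G')$ in place of $n$. Theorem~\ref{thm:bounded} holds along every sequence of such degree sequences, and hence uniformly over them. Applying it conditionally completes the proof. \qed

\end{document}
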